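# A continuum of extremal Gibbs states for Ising, SOS and finite-spin models on nonamenable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ferromagnetic spin models on an arbitrary nonamenable unimodular transitive graph, for instance any Cayley graph of a finitely generated nonamenable group. We prove that the Ising model has a continuum of extremal Gibbs states at every temperature below the critical one. At low temperature the same holds for the $p$-SOS models and for finite-spin ferromagnets, including the Potts model. The finite-spin models may be placed in small homogeneous or random fields.

Results of this kind were known for trees and for lattices in the hyperbolic plane. Our proof uses neither ground states nor a geometric boundary. We construct Gibbs states with a prescribed spin density along a thin random tree, and show that this density concentrates at a universal rate.

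## 1. Introduction

On $\mathbb Z^2$ the Ising model has exactly two extremal Gibbs states below the critical temperature [Ai, Hi2]. On a regular tree it has uncountably many throughout this range, as shown by Bleher and Ganikhodjaev [BG] after work of Higuchi [Hi1]. Gandolfo, Ruiz and Shlosman [GRS1] found further states on trees by perturbing ground states with sparse broken bonds. Coquille, Külske and Le Ny [CKL1] extended that construction to $p$-SOS models, to finite-spin models without symmetry, and to weak random fields.

In 1990, Series and Sinai [SS] obtained uncountably many mutually singular low-temperature Ising states on cocompact lattices of the hyperbolic plane; see also [GRS2]. D'Achille, Coquille and Le Ny [DCL] showed that on a nonamenable transitive graph every configuration with sufficiently sparse broken bonds generates an extremal state, and they exhibited uncountably many such configurations on hyperbolic tilings. Vereecke [Ve] deduced the extremality of uncountably many Series–Sinai states.

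These results raise the question whether nonamenability alone forces a continuum of phases. The perturbative method cannot decide it, because it needs a nonconstant stable ground state. There is none on the Cayley graph of $\mathbb Z_3*\mathbb Z_3$: in a nonconstant Ising configuration some triangle has a minority spin, and flipping that spin does not raise the energy. Decomposing the free state, as is done on trees in [GMRS, CKL2, JL], does not work in general either. On many hyperbolic tilings the free state equals $\frac12(\mu^++\mu^-)$ at low temperature [Wu].

We give a positive answer on all unimodular transitive graphs, for:

- the Ising model in its whole phase coexistence region;
- the $p$-SOS models and the finite-spin ferromagnets of [CKL1] at low temperature;
- finite-spin ferromagnets in weak random fields, also at low temperature.

Interpolating between two boundary conditions always gives states with intermediate spin densities. The difficulty is to prevent them from being mixtures of two phases. We place the boundary condition at distance $R$ from a random tree in the graph. This tree grows slowly enough that the boundary condition controls the density along it. We then select states whose empirical density along the tree has exponentially small variance. The constant in this bound depends on $R$, but stationarity along the tree allows us to replace it by $1$. The bound therefore survives the limit $R\to\infty$.

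Several ingredients are borrowed. Tree-indexed walks are from [BP], and the use of random trees in place of free subgroups is in the spirit of [GL]. We use distributional recursions with independent boundary data, as in [CCST, AB]. The use of small random fields and convexity to obtain self-averaging goes back to [AW, GG], and Peierls bounds based on the isoperimetric constant appear in [JS, DCL].

Section 2 states the results. Section 3 constructs thin trees and proves an excess energy estimate. Section 4 contains the main construction, and Section 5 deduces Theorems 1 and 2. Section 6 treats random fields.

## 2. Definitions and main results

Let $G=(V,E)$ be an infinite connected graph of finite degree $\Delta$, with graph distance $d$, origin $o$ and balls $B_r=B(o,r)$. We write $\partial S$ for the outer vertex boundary of $S\subset V$ and $\partial_eS$ for its edge boundary. We assume throughout that:

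- a closed unimodular group $\Gamma$ of automorphisms acts transitively on $V$;
- $G$ is nonamenable, that is, $h:=\inf_{0<|S|<\infty}|\partial_eS|/|S|>0$.

This covers all Cayley graphs of finitely generated nonamenable groups and all regular hyperbolic tilings. The simple random walk $(Z_n)$ from $o$ has spectral radius $\rho<1$, and $P(Z_n=x)\le\rho^n$ for all $x$ [LP].

Given a spin space $\Omega_0$, we consider formal Hamiltonians
$$H(\sigma)=\sum_{\{x,y\}\in E}\Phi(\sigma_x,\sigma_y)+\sum_{x\in V}\Psi(\sigma_x),$$
with $\Phi$ symmetric. Let $\gamma_S(\cdot\mid\xi)$ be the Gibbs distribution in the finite set $S$, at inverse temperature $\beta$ and with boundary condition $\xi$.

A probability measure $\mu$ is *Gibbs in* $\Lambda\subset V$ if it satisfies the DLR equations for all finite $S\subset\Lambda$. Equivalently,
$$\mu(\sigma_{B_r}=\xi')=e^{-\beta(H(\xi')-H(\xi))}\,\mu(\sigma_{B_r}=\xi)\tag{2.1}$$
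whenever $\xi,\xi'\in\Omega_0^{B_r}$ differ at a single site of $\Lambda\cap B_{r-1}$. The measures that are Gibbs in $V$ form the set $\mathcal G_\beta$. A state is *homogeneous* if it is $\Gamma$-invariant, and *inhomogeneous* otherwise.

We use the following facts from [Ge, Chapter 7]. The extremal states are the tail-trivial ones. An extremal state $\nu$ is the limit of $\gamma_{B_r}(\cdot\mid\xi)$ for $\nu$-almost every $\xi$. Each $\mu\in\mathcal G_\beta$ is the barycentre of a unique probability measure $w_\mu$ on $\operatorname{ex}\mathcal G_\beta$, which depends measurably on $\mu$.

### 2.1. The Ising model

Here $\Omega_0=\{-1,1\}$, $\Phi(k,l)=-kl$ and $\Psi=0$. The plus, minus and free states are denoted by $\mu^+,\mu^-,\mu^f$.

**Theorem 1.** *Consider the Ising model on $G$.*

1. *If $\mu^+\ne\mu^-$, in particular for every $\beta>\beta_c$, then $\operatorname{ex}\mathcal G_\beta$ has the cardinality of the continuum.*
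2. *Suppose that $\mu^f$ is not extremal, which is the case whenever $\tanh\beta>\rho$. Then there is a spin-flip invariant $\mu\in\mathcal G_\beta$ such that $w_\mu$ has no atoms and is carried by inhomogeneous states.*

Thus at every temperature there is either one extremal state or a continuum of them. Part 2 applies in particular when $\mu^f=\frac12(\mu^++\mu^-)\neq\mu^+$.

### 2.2. $p$-SOS models and finite-spin ferromagnetic models

We consider two classes of models, each with two distinguished spin values $a\neq b$.

- **$p$-SOS models.** Here $\Omega_0=\mathbb Z$, $\Phi(k,l)=|k-l|^p$ with $p>0$, and $\Psi=0$. We take $a=0$ and $b=1$.
- **Finite-spin ferromagnets.** Here $\Omega_0$ is finite, $\Phi(k,k)=0$, and $0<u\le\Phi(k,l)\le U$ for $k\ne l$. We assume $\max\Psi-\min\Psi\le uh/2$. The values $a,b$ are arbitrary. By the *Potts model* we mean the case $\Phi(k,l)=1_{k\ne l}$, $\Psi=0$.

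**Theorem 2.** *For each of these models and each $\varepsilon\in(0,\frac12)$ there is $\beta_0<\infty$ such that the following holds for every $\beta\ge\beta_0$. There are finitely supported probability measures $\ell_n$ on $V$ and, for Lebesgue-almost every $t\in[\varepsilon,1-\varepsilon]$, an extremal Gibbs state $\mu_t$ with*
$$\lim_{n\to\infty}\sum_x\ell_n(x)1_{\sigma_x=b}=t\qquad\mu_t\text{-almost surely.}\tag{2.2}$$
*In particular $\operatorname{ex}\mathcal G_\beta$ has the cardinality of the continuum. For the Potts model and for the $p$-SOS models with $p\ge1$, the states $\mu_t$ can be chosen inhomogeneous.*

**Remark.** The cardinality statements hold for all the models above, but we prove inhomogeneity only in the cases stated. Unimodularity is used to make the random tree stationary, and we do not treat transitive graphs without it.

## 3. Excess energy on thin sets

### 3.1. Thin random trees

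Let $\kappa$ be the normalised restriction of Haar measure to the compact set $\{g\in\Gamma:go\sim o\}$. By unimodularity $\kappa$ is invariant under inversion. If $g_1,g_2,\dots$ are independent with law $\kappa$, then $g_1\cdots g_no$ is a simple random walk.

Let $T$ be the $3$-regular tree, with root $0$ and balls $T(v,K)$, and let $|v|$ be the distance of $v$ from the root. Let $p_n$ be the law of simple random walk on $T$ after $n$ steps from $0$. The spectral radius of $T$ is $2\sqrt2/3$, so
$$\|p_n\|_2\le\alpha^{4n},\qquad \alpha:=(2\sqrt2/3)^{1/4}<1.\tag{3.1}$$

Fix an even integer $L$ with $2\rho^L<1$. An *environment* $\omega$ assigns elements $\omega_{uv}=\omega_{vu}^{-1}$ of the compact set $\operatorname{supp}\kappa^{*L}$ to the oriented edges of $T$. Under the law $\mathbb Q$ they are independent on distinct edges, with distribution $\kappa^{*L}$. This law is invariant under $\omega\mapsto\omega\circ\theta$ for all $\theta\in\operatorname{Aut}(T)$.

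Let $g_v$ be the ordered product of these elements along the path from $0$ to $v$, and set
$$X_v=g_vo,\qquad \Lambda_R=\bigcup_{v\in T}B(X_v,R).$$
The point $X_v$ has the law of $Z_{L|v|}$. Since $\sum_v\rho^{L|v|}<\infty$, each ball almost surely contains $X_v$ for only finitely many $v$.

Call $\Lambda\subset V$ *$\delta$-thin* if $|\Lambda\cap B_r|=O((1+\delta)^r)$.

**Lemma 1.** *Let $\delta>0$. If $L$ is large enough, then almost surely $\Lambda_R$ is $\delta$-thin for every $R$.*

*Proof.* Choose $\vartheta\in(0,1)$ with $(\Delta+1)^\vartheta<1+\delta$, and then $L$ with $2\rho^{\vartheta L}<1$. We have
$$\mathbb Q(X_v\in B_r)\le\min\{1,(\Delta+1)^r\rho^{L|v|}\}\le(\Delta+1)^{\vartheta r}\rho^{\vartheta L|v|}.$$
Hence $\sum_r(1+\delta)^{-r}\#\{v:X_v\in B_r\}$ has finite expectation. Finally, $|\Lambda_R\cap B_r|\le|B_R|\,\#\{v:X_v\in B_{r+R}\}$. ∎

### 3.2. A Peierls bound

Consider a model of Section 2.2. Let $I=\{a\}$ or $I=\{b\}$. For the $p$-SOS and Potts models we also allow $I=\{a,b\}$. Put $e(k)=\operatorname{dist}(k,I)^p$ in the SOS case and $e(k)=1_{k\notin I}$ in the finite-spin case. Write $W(S)=\sum_{x\in S}e(\sigma_x)$.

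**Lemma 2.** *There are $c,C>0$ with the following property. If $S$ is finite and $\sigma_x\notin I$ for all $x\in S$, then some configuration $\sigma^S$, which is $I$-valued on $S$ and equals $\sigma$ elsewhere, satisfies*
$$H(\sigma)-H(\sigma^S)\ge2cW(S)-CW(\partial S).$$

*Proof.* **Finite spins.** Let $n\le\Delta W(\partial S)$ be the number of edges of $\partial_eS$ whose outer spin is not in $I$. If $I$ is a singleton, fill $S$ with its element. The energy drops by at least
$$u(|\partial_eS|-n)-Un-\tfrac{uh}2|S|\ge\tfrac{uh}2|S|-(u+U)n.$$
For the Potts model with $I=\{a,b\}$, fill $S$ with whichever of $a,b$ occurs at the outer end of more edges of $\partial_eS$. The drop is at least $\frac12(|\partial_eS|-n)-n$.

**SOS models.** Let $\bar\sigma_x$ be the point of $I$ nearest to $\sigma_x$. Put $y=\sigma-\bar\sigma$, and let $\sigma^S=\bar\sigma$ on $S$. Both $\bar\sigma_x$ and $y_x$ are nondecreasing in $\sigma_x$, so
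$$|\sigma_x-\sigma_{x'}|=|\bar\sigma_x-\bar\sigma_{x'}|+|y_x-y_{x'}|.$$
The same holds for $\sigma^S$, with $y$ replaced by $y1_{S^c}$. For $j\in\{0,1\}$ and integers $k\ge0$ we have
$$c_pk^p\le(j+k)^p-j^p\le2^pk^p,\qquad c_p=\min\{1,2^p-1\}.$$
Let $\mathcal D(y)$ be the sum of $|y_x-y_{x'}|^p$ over the edges meeting $S$. It follows that
$$H(\sigma)-H(\sigma^S)\ge c_p\mathcal D(y)-2^p\mathcal D(y1_{S^c}).$$
Moreover $\mathcal D(y)\ge2^{-p}\mathcal D(y1_S)-\mathcal D(y1_{S^c})$ and $\mathcal D(y1_{S^c})\le\Delta W(\partial S)$.

It remains to bound $\mathcal D(y1_S)$ from below. By homogeneity and compactness there is $C'$ such that, for all real $s,t$,
$$\big||s|^p-|t|^p\big|\le\tfrac h{2\Delta}(|s|^p+|t|^p)+C'|s-t|^p.$$
Apply this to the values of $y1_S$ at the two ends of each edge, and sum over the edges. The left side is at least $hW(S)$, by the isoperimetric inequality for the level sets of $|y|^p1_S$. The right side is $\frac h2W(S)+C'\mathcal D(y1_S)$. Hence $\mathcal D(y1_S)\ge\frac h{2C'}W(S)$. ∎

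Take $c,C$ valid for all allowed $I$, and put
$$\delta=\frac c{2C},\qquad z(\beta)=\max_I\sum_{k\notin I}e^{-c\beta e(k)}.$$
Then $z(\beta)\to0$ as $\beta\to\infty$. Let $D_x$ be the connected component of $x$ in $\{y:\sigma_y\notin I\}$.

**Corollary 1.** *Assume $\Delta^2z(\beta)\le\frac12$. In the SOS case, restrict the heights to any finite interval containing $0$ and $1$. Let $\Lambda$ be $\delta$-thin, let $\mu$ be Gibbs in $\Lambda$, and suppose that $\sigma$ is almost surely $I$-valued on $\partial\Lambda$. Then for $x\in\Lambda$, $k\notin I$ and $l\ge1$,*
$$\mu(\sigma_x=k,\ |D_x|\ge l)\le2^{2-l}e^{-c\beta e(k)}.\tag{3.2}$$

*Proof.* On this event $D_x\subset\Lambda$. Let $S_r$ be the ball of radius $r$ about $x$ in the graph $D_x$. Then $W(\partial S_r)=W(S_{r+1})-W(S_r)$, and $1\le W(S_r)=O((1+\delta)^r)$. So some $r\ge l$ satisfies $W(\partial S_r)\le2\delta W(S_r)$.

By Lemma 2, the connected set $S=S_r$ satisfies $H(\sigma)-H(\sigma^S)\ge cW(S)$, and it has at least $l$ sites. For fixed $S$, and given the spins outside $S$, a configuration with this property has probability at most $e^{-c\beta W(S)}$. At most $\Delta^{2(j-1)}$ connected sets of size $j$ contain $x$. The probability in (3.2) is therefore at most $e^{-c\beta e(k)}\sum_{j\ge l}(\Delta^2z(\beta))^{j-1}$. ∎

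## 4. Construction of self-averaging states

### 4.1. Variance bounds for invariant processes

For a process $Y$ on $G$ or on $T$, let $A_nY$ be its average with respect to the law of simple random walk after $n$ steps from the root. The following standard spectral radius argument is what makes our constants universal.

**Lemma 3.** *Let $Y$ be a bounded real process on $G$ with $\Gamma$-invariant law, and put $c_n=E[(A_nY)^2]$. Then $c_n=E[Y_oA_{2n}Y]$. If $\limsup c_n^{1/n}\le\vartheta$, then $c_n\le\vartheta^nc_0$ for all $n$. The same holds on $T$ with the group $\operatorname{Aut}(T)$.*

*Proof.* We have $E[Y_{go}Y_{g'o}]=E[Y_oY_{g^{-1}g'o}]$. Integrate $g$ and $g'$ against the symmetric measure $\kappa^{*n}$ to get the identity. By Cauchy–Schwarz, $c_n^2\le c_0c_{2n}$. Assuming $c_0>0$, iteration gives $c_n/c_0\le(c_{2^jn}/c_0)^{2^{-j}}$, and we let $j\to\infty$. The tree is a special case. ∎

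**Lemma 4.** *Let $\nu$ be a homogeneous extremal Gibbs state, and let $Y_x=f(\sigma_x)$ be bounded with mean zero. Then*
$$\nu((A_nY)^2)=\nu(Y_oA_{2n}Y)\le\rho^{2n}\nu(Y_o^2).$$

*Proof.* Put $Y_x^r=Y_x-\gamma_{B(x,r)}(Y_x\mid\cdot)$. This function depends only on the spins in $B(x,r+1)$, and is orthogonal to all functions of the spins outside $B(x,r)$. Thus $\nu(Y^r_oY^r_x)=0$ when $d(o,x)>2r+1$, and so $\nu(Y_o^rA_{2n}Y^r)\le C_r\rho^{2n}$. Lemma 3 gives the claim for $Y^r$. By tail triviality, $Y_x^r\to Y_x$ in $L^2(\nu)$. ∎

### 4.2. Fixed points on the tree

Let $\mathbb A$ be a finite set and $K\ge1$. Suppose we are given real functions $U^s_v(\omega,\phi)$, $v\in T$, which are jointly continuous in $s\in[0,1]$, the environment $\omega$, and $\phi\in\mathbb A^T$. We assume that $U_v^s$ depends only on $\omega$ and $\phi$ in $T(v,K)$, and that
$$U_v^s(\omega\circ\theta,\phi\circ\theta)=U^s_{\theta v}(\omega,\phi),\qquad\theta\in\operatorname{Aut}(T).$$

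A *branch* is a component of $T$ with one edge removed. A *message* on a branch $D$ consists of an environment on the edges of $D$ and a probability measure $\nu_D$ on $\mathbb A^D$. Messages form a compact metrisable space. We write $D^\circ=\{v:T(v,K)\subset D\}$.

**Gluing.** Let $D$ be either $T$ or a branch. Let $S$ be a nonempty finite subtree of $D$, containing the root of $D$ if $D$ is a branch. Then $D\setminus S$ is a union of branches $D_i$. Suppose each $D_i$ carries a message. Independently sample the environment on the remaining edges of $D$, and independent centred Gaussian variables $\eta_v(k)$ of variance $K^{-2}$, for $v\in S$ and $k\in\mathbb A$. Define
$$\nu_D(d\phi)\ \propto\ \exp\Big(\sum_{v\in S}\eta_v(\phi_v)-\sum_{v\in D^\circ\setminus\bigcup_iD_i^\circ}U^s_v(\omega,\phi)\Big)\,d\phi_S\prod_i\nu_{D_i}(d\phi_{D_i}),\tag{4.1}$$
where $d\phi_S$ is counting measure. The second sum is finite, since $T(v,K)$ meets $S$ for each of its terms. Gluing in several stages has the same result as gluing at once, because each term is included exactly once.

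**The recursion.** Let $\mathfrak M$ be the set of laws of messages that are invariant under the automorphisms of the branch and whose environment is distributed as under $\mathbb Q$. It is nonempty, convex and weakly compact. By invariance, such a law can be transported to any branch.

For $\pi\in\mathfrak M$, glue two independent messages of law $\pi$ at their common parent. The result has a law $\mathcal R_s\pi\in\mathfrak M$, which depends continuously on $(s,\pi)$. Gluing three independent messages at $0$ gives a random pair $(\omega,\nu)$ on all of $T$. We then sample $\phi$ from $\nu$, and write $E_{s,\pi}$ for the joint expectation.

Suppose $\mathcal R_s\pi=\pi$. Adding one vertex at a time to $S$ shows:

> **(∗)** For every nonempty finite subtree $S$, gluing independent messages of law $\pi$ at $S$ gives the same law of $(\omega,\nu)$.

In particular the law of $(\omega,\phi)$ is $\operatorname{Aut}(T)$-invariant.

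**Lemma 5.** *Let $f:\mathbb A\to[0,1]$ and $t\in[0,1]$. There is a pair $(s,\pi)$ with $\mathcal R_s\pi=\pi$ such that $m=E_{s,\pi}f(\phi_0)$ satisfies one of*
$$m=t;\qquad s=0\text{ and }m>t;\qquad s=1\text{ and }m<t.\tag{4.2}$$
*Also, if for some $s$ the functions $U_v^s$ are invariant under an involution of $\mathbb A$, then $\mathcal R_s$ has a fixed point that is invariant under this involution.*

*Proof.* Let $\Pi$ be the projection of $\mathbb R$ onto $[0,1]$. The map
$$(s,\pi)\mapsto\big(\Pi(s+t-E_{s,\pi}f(\phi_0)),\ \mathcal R_s\pi\big)$$
is continuous on $[0,1]\times\mathfrak M$. It has a fixed point by the Schauder–Tychonoff theorem, and every fixed point satisfies (4.2). For the last claim, apply the same theorem to $\mathcal R_s$ on the set of laws in $\mathfrak M$ that are invariant under the involution. ∎

### 4.3. Concentration via the auxiliary fields

**Proposition 1.** *Suppose $\mathcal R_s\pi=\pi$. Let $f:\mathbb A\to[-1,1]$ and $f_v=f(\phi_v)$. Then for all $n$,*
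$$\operatorname{Var}\Big(\sum_vp_n(v)f_v\Big)\le\alpha^n.\tag{4.3}$$
*If moreover $E[f_v\mid\omega]=0$ for all $v$, then*
$$\sum_{u,v}p_n(u)p_n(v)\,E\big[E[f_uf_v\mid\omega]^2\big]\le\alpha^n.\tag{4.4}$$

These bounds do not depend on $\mathbb A$, $K$ or the interaction.

*Proof.* Let $\mathbf E$ denote either the expectation or the conditional expectation given $\omega$. In both cases the inputs of (4.1) are independent, and the $\eta_v$ have their Gaussian law. Here the inputs are the messages, the remaining edge variables and the vectors $\eta_v$. Constants $C$ may depend on $\mathbb A$, $K$ and $\sup|U_0^s|$.

Fix $n\ge1$ and numbers $\chi_v\in[-1,1]$, and put $M=\sum_vp_n(v)\chi_vf_v$. We will prove
$$\mathbf E|M-\mathbf EM|\le C\sqrt n\,\alpha^n.\tag{4.5}$$
Let $N=\lceil\alpha^{-4n}\rceil$. Take independent points $v_1,\dots,v_N$ of law $p_n$, and write $\mathsf E$ for the average over them. Set
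$$\Sigma=\sum_{i=1}^N\chi_{v_i}f_{v_i},\qquad F(\lambda)=\log\nu(e^{\lambda\Sigma}),\qquad 0\le\lambda\le1.$$

**Fluctuations of $F$.** Fix the points. Use (∗) with the subtree $S$ spanned by them and $0$, so that $|S|\le nN+1$. There are at most $C|S|$ inputs.

The message on $D_i$ is coupled to the rest of (4.1) only through terms $U_v^s$ for which $T(v,K)$ contains the root of $D_i$. There are boundedly many of these. Deleting them changes $\nu$ by a density between $e^{-C}$ and $e^C$, and makes the marginal on $S$ independent of that message. Replacing one message therefore changes $F(\lambda)$ by at most $C$. The same holds for an edge variable. Replacing $\eta_v$ by $\eta_v'$ changes $F(\lambda)$ by at most $2\|\eta_v-\eta_v'\|_\infty$. The Efron–Stein inequality gives
$$\mathbf E\big(F(\lambda)-\mathbf EF(\lambda)\big)^2\le CnN.\tag{4.6}$$

**Thermal fluctuations.** We have
$$F''(\lambda)=\sum_{i,j}\chi_{v_i}\chi_{v_j}\operatorname{Cov}_\lambda(f_{v_i},f_{v_j}),$$
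where the covariance is taken under $\nu$ tilted by $e^{\lambda\Sigma}$. Fix $i\ne j$ and all points except $v_j$. Use (∗) with $S=T(0,n)$. Let $Z\in[-1,1]$ be the mean of $f_{v_i}$ under $\nu$ tilted by all terms of $\lambda\Sigma$ except the $j$th. This variable does not depend on $v_j$.

By (4.1), a further tilt by $e^{xf_v}$ is the same as the shift $\eta_v\mapsto\eta_v+xf$. Its effect on $\mathbf EZ$ is thus to insert the Gaussian density
$$\exp\big(K^2x\langle f,\eta_v\rangle-\tfrac12K^2x^2\|f\|_2^2\big).$$
Let $\psi_v$ be the derivative of this density at $x=\lambda\chi_v$. When $v_j=v$, differentiation gives
$$\mathbf E\operatorname{Cov}_\lambda(f_{v_i},f_{v_j})=\mathbf E[Z\psi_v].$$
The $\psi_v$ are independent and centred, and $\mathbf E\psi_v^2\le C$. By Cauchy–Schwarz and (3.1),
$$\Big|\sum_vp_n(v)\chi_v\mathbf E[Z\psi_v]\Big|\le C\|p_n\|_2\le C\alpha^{4n}.$$
Adding the diagonal terms, we obtain
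$$\mathsf E\,\mathbf EF''(\lambda)\le N+CN^2\alpha^{4n}\le CN.\tag{4.7}$$

**Convexity.** We have $\nu(\Sigma)=F'(0)$, $\nu|\Sigma-F'(0)|\le F''(0)^{1/2}$, and
$$0\le\frac{F(\lambda)}\lambda-F'(0)\le\int_0^\lambda F''(x)\,dx.$$
Together with (4.6) and (4.7), these give
$$\mathsf E\,\mathbf E|\Sigma-\mathbf E\Sigma|\le C\Big(\sqrt N+\frac{\sqrt{nN}}\lambda+\lambda N\Big).$$
Take $\lambda=N^{-1/4}$. Since $\mathsf E\Sigma=NM$, Jensen's inequality yields (4.5).

**Removing the constant.** Apply (4.5) with $\chi\equiv1$ and the unconditional expectation. As $|M|\le1$, this gives $\operatorname{Var}M\le C\sqrt n\alpha^n$. Lemma 3, applied to $f_v-Ef_0$, gives (4.3).

For (4.4), let $\phi'$ be a conditionally independent copy of $\phi$ given $\omega$. The process $Y_v=f(\phi_v)f(\phi_v')$ has an invariant law. The conditional version of (4.5), with $\chi_v=f(\phi'_v)$, gives $E[(A_nY)^2]\le C\sqrt n\alpha^n$. Lemma 3 improves this to $\alpha^n$, which is (4.4). ∎

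### 4.4. From the tree to the graph

We now consider joint laws of $(\omega,\sigma)$ whose first marginal is $\mathbb Q$. We write $\mu_\omega$ for the conditional law of $\sigma$, and put
$$M_n=\sum_vp_n(v)1_{\sigma_{X_v}=b}.$$

The following observation will be used in every passage to the limit. Suppose that joint laws with first marginal $\mathbb Q$ converge weakly, and that $F$ is bounded and continuous. Then
$$E[F\mid\omega]\text{ converges weakly in }L^2(\mathbb Q)\text{ to its value under the limit law.}\tag{4.8}$$
This holds because continuous functions are dense in $L^2(\mathbb Q)$.

**Proposition 2.** *Let $\Omega_0$ be finite, with arbitrary $\Phi,\Psi$ and $\beta$. Let $a\ne b$, $R\ge1$ and $t\in[0,1]$. There is a joint law such that almost surely $\mu_\omega$ is Gibbs in $\Lambda_R$ and $\sigma$ is $\{a,b\}$-valued on $\partial\Lambda_R$. With $m=P(\sigma_o=b)$, it satisfies*
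$$E(M_n-m)^2\le\alpha^n\quad\text{for all }n,\tag{4.9}$$
*and one of the following holds:*

1. *$m=t$;*
2. *$m\ge t$, and $\sigma\equiv a$ on $\partial\Lambda_R$ almost surely;*
3. *$m\le t$, and $\sigma\equiv b$ on $\partial\Lambda_R$ almost surely.*

*Proof.* **A block model on $T$.** Let $B=B_{R+1}$ and $\mathbb A=\Omega_0^B$. A *slot* is a pair $(v,x)\in T\times B$. Its *position* is $g_vx$, and we regard $\phi_v(x)$ as a copy of the spin at this position.

For $x,y\in B$, let $n_v(x,y)$ be the number of $u\in T(v,K)$ such that $g_uB$ contains both $g_vx$ and $g_vy$. Call the slot $(v,x)$ *outer* if $d(g_vx,X_u)>R$ for all $u\in T(v,K)$. Define
$$\begin{aligned}
U_v^s={}&\beta\sum_{\substack{\{x,y\}\in E\\ x,y\in B}}\frac{\Phi(\phi_v(x),\phi_v(y))}{n_v(x,y)}+\beta\sum_{x\in B}\frac{\Psi(\phi_v(x))}{n_v(x,x)}\\
&+K\sum_{u\in T(v,K)}\ \sum_{\substack{x,y\in B\\ g_vx=g_uy}}1_{\phi_v(x)\ne\phi_u(y)}\\
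&+K\sum_{x:\,(v,x)\text{ outer}}\big((1-s)1_{\phi_v(x)\ne a}+s1_{\phi_v(x)\ne b}\big).
\end{aligned}\tag{4.10}$$
This depends on $\omega$ only through the elements $g_v^{-1}g_u$ with $u\in T(v,K)$, and it is locally constant in them. So the assumptions of Section 4.2 hold.

Apply Lemma 5 to $f(\phi_v)=1_{\phi_v(o)=b}$. Let $K\to\infty$ along a subsequence on which the same alternative in (4.2) holds and the law of $(\omega,\phi)$ converges. The limit is $\operatorname{Aut}(T)$-invariant and satisfies (4.3).

**Agreement of the copies.** Let $\mathcal E_{r,k}$ be the event that every slot with position in $B_r$ has $|v|\le k$. For fixed $r$, its probability increases to $1$ as $k\to\infty$. Work on this event, with $K\ge2k$, and fix $z\in B_r\cap\Lambda_{R+1}$. The restriction to $T(v,K)$ in the definitions above is then vacuous for slots at $z$. The terms of $\sum_vU^s_v$ that involve these slots are:

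- a penalty $2K$ for each pair of them that disagree;
- edge terms and site terms, whose weights sum to at most $1$ for $z$ and for each edge at $z$, and to exactly $1$ if $z\in\Lambda_R$;
- the last line of (4.10), which is present precisely when $z\in\partial\Lambda_R$.

Use (∗) with $S=T(0,k)$, and condition on all slots not at $z$. The finitely many fields $\eta_v$, $v\in S$, tend to zero in probability. An assignment in which the slots at $z$ disagree costs at least $2K-O(1)$ more than the best constant assignment. If $z\in\partial\Lambda_R$, a constant value outside $\{a,b\}$ costs at least $K/2-O(1)$ more than the best one. The same is true of any value other than $a$ when $s=0$, and of any value other than $b$ when $s=1$.

By (4.8), these assignments have probability zero in the limit. Define $\sigma_z$ to be the common value of the slots at $z$, and set $\sigma=a$ outside $\Lambda_{R+1}$. Then
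$$\phi_v(x)=\sigma_{g_vx},\qquad v\in T,\ x\in B.\tag{4.11}$$
The statements about $\partial\Lambda_R$, the bound (4.9) and the three alternatives follow.

**DLR property.** Stay on $\mathcal E_{r,k}$. Let $\xi,\xi'$ be configurations on $B_r\cap\Lambda_{R+1}$ that differ only at one site $z\in B_{r-1}\cap\Lambda_R$. Let $[\xi]$ be the event that all slots with position in $B_r$ agree with $\xi$.

Changing all slots at $z$ maps $[\xi]$ bijectively onto $[\xi']$. It leaves the penalties unchanged, and changes $\sum_vU_v^s$ by exactly $\beta(H(\xi')-H(\xi))$. Hence
$$\nu[\xi']-e^{-\beta(H(\xi')-H(\xi))}\nu[\xi]\longrightarrow0$$
in probability, the error coming only from the fields $\eta_v$, $v\in S$. The slots with $|v|\le k$ have finitely many possible arrangements in $G$. Applying (4.8) to each arrangement gives (2.1) for $\mu_\omega$. ∎

## 5. Properties of the limiting states

### 5.1. Identifiability by densities

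In the SOS case we apply Proposition 2 to the model with heights restricted to $[-R,R]$, and "Gibbs in $\Lambda_R$" refers to that model. We also assume in this case that $\Delta^2z(\beta)\le\frac12$ and that the sets $\Lambda_R$ are $\delta$-thin.

**Proposition 3.** *Let $0\le t_0<t_1\le1$. Suppose that almost surely, for every $R$, each measure $\mu$ that is Gibbs in $\Lambda_R$ satisfies*
$$\begin{aligned}\mu(\sigma_o=b)&\le t_0&&\text{if }\sigma\equiv a\text{ on }\partial\Lambda_R,\\ \mu(\sigma_o=b)&\ge t_1&&\text{if }\sigma\equiv b\text{ on }\partial\Lambda_R.\end{aligned}\tag{5.1}$$
*Then for $\mathbb Q$-almost every $\omega$ and Lebesgue-almost every $t\in(t_0,t_1)$, there is an extremal Gibbs state under which $M_n(\omega,\cdot)\to t$ almost surely. In particular $\operatorname{ex}\mathcal G_\beta$ has the cardinality of the continuum.*

*Proof.* Fix $t\in(t_0,t_1)$. By (5.1), the first alternative of Proposition 2 holds for every $R$. Let $P_t$ be a subsequential limit of these laws as $R\to\infty$. In the SOS case such a limit exists because (3.2), with $I=\{0,1\}$ and $l=1$, gives tightness.

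Since $B_R\subset\Lambda_R$, it follows from (2.1) and (4.8) that $\mu_\omega\in\mathcal G_\beta$ almost surely under $P_t$. By (4.9) we have $E_t(M_n-t)^2\le\alpha^n$. Hence $M_n\to t$ almost surely.

Consider the set of pairs $(\omega,t)$ for which some $\mu\in\mathcal G_\beta$ satisfies $\mu(M_n(\omega,\cdot)\to t)=1$. It is the projection of a Borel subset of a Polish space, so it is universally measurable. For each $t\in(t_0,t_1)$ its section has full $\mathbb Q$-measure. By Fubini's theorem, for almost every $\omega$ its section contains almost every $t$.

For such a pair, $M_n\to t$ almost surely under $w_\mu$-almost every extremal state. With $\omega$ fixed, different values of $t$ give different states. A set of positive Lebesgue measure has the cardinality of the continuum, and $\mathcal G_\beta$ has at most that cardinality. ∎

**Remark.** If a Borel set of configurations has probability one under every $P_t$, the same argument gives extremal states carried by that set.

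### 5.2. $p$-SOS and finite-spin models: proof of Theorem 2

**Existence.** Take $\delta$ from Section 3.2 and $L$ from Lemma 1. Let $\beta$ be so large that $\Delta^2z(\beta)\le\frac12$ and $2z(\beta)<\varepsilon$. Corollary 1, with $I=\{a\}$ and with $I=\{b\}$, gives (5.1) for $t_0=2z(\beta)$ and $t_1=1-2z(\beta)$. Proposition 3 now gives (2.2), where $\ell_n$ is the image of $p_n$ under $v\mapsto X_v$ for a typical $\omega$.

For the Potts model, the bound (3.2) with $I=\{a,b\}$ concerns local events, so it passes to $P_t$. By the remark above, we may choose $\mu_t$ so that all components of $\{x:\sigma_x\notin\{a,b\}\}$ are almost surely finite.

**Inhomogeneity.** Consider the Potts model, or a $p$-SOS model with $p\ge1$, and suppose that $\mu_t$ is homogeneous. Then $\mu_t(\sigma_o=b)=t$ by (2.2). In the Potts case put $Y_x=1_{\sigma_x=b}$. In the SOS case put $Y_x=1_{\sigma_x\ge j}$, with $j\in\{1,2\}$. We can choose $j$ so that, in both cases, $t':=\mu_t(Y_o)$ lies in $[\varepsilon/2,1-\varepsilon/2]$.

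We claim that for every edge $\{x,y\}$,
$$\mu_t(Y_x>Y_y)\,\mu_t(Y_x<Y_y)\le e^{-\beta}.\tag{5.2}$$
The two factors are equal by homogeneity, so (5.2) implies $\operatorname{Cov}(Y_x,Y_y)\ge t'(1-t')-e^{-\beta/2}$. By Lemma 4 and Cauchy–Schwarz, the average of this covariance over the neighbours $y$ of $x$ is at most $\rho\,t'(1-t')$. For large $\beta$ this is a contradiction.

To prove (5.2) we use the following consequence of the four functions theorem [AD]. Let $P$ be a probability measure on a finite distributive lattice, and let $\mathcal A,\mathcal A'$ be events. If
$$P(\xi)P(\xi')\le e^{-\beta}P(\xi\vee\xi')P(\xi\wedge\xi')\quad\text{for all }\xi\in\mathcal A,\ \xi'\in\mathcal A',\tag{5.3}$$
then $P(\mathcal A)P(\mathcal A')\le e^{-\beta}$. By exhaustion this extends to $\mathbb Z^S$ for finite $S$. We take $\mathcal A=\{Y_x>Y_y\}$ and $\mathcal A'=\{Y_x<Y_y\}$.

*SOS models.* By convexity, replacing $(\xi,\xi')$ by $(\xi\vee\xi',\xi\wedge\xi')$ does not increase the total energy on any edge. On $\{x,y\}$ it lowers it by at least $2$, since $(1+k+l)^p\ge1+k^p+l^p$ for $k,l\geq 0$. So (5.3) holds for every finite-volume Gibbs distribution in a set containing $x$ and $y$. The extremal state $\mu_t$ is a limit of these.

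*Potts model.* We use the monotonicity of the fuzzy Potts model, as in [Hä]. Let $q=|\Omega_0|$. Consider a finite set $S\ni x,y$ with an $\{a,b\}$-valued boundary condition, and the edges meeting $S$. The probability that the set of $b$-sites in $S$ equals $A$ is proportional to
$$e^{\beta N(A)}(q-1)^{-|A|}\,\varphi(\text{all open edges lie in }F(A)).$$
Here $N(A)$ counts the edges with two $b$-ends, and $F(A)$ is the set of edges with no $b$-end. The measure $\varphi$ is the wired random-cluster measure with cluster weight $q-1$ and edge parameter $1-e^{-\beta}$.

The last factor is increasing in $F(A)$, and log-supermodular in it by the FKG inequality [Gr]. Also $F(A\cup A')=F(A)\cap F(A')$ and $F(A\cap A')\supset F(A)\cup F(A')$. Finally $N$ is supermodular, and the edge $\{x,y\}$ contributes an excess of $1$ when $A\in\mathcal A$ and $A'\in\mathcal A'$. So (5.3) holds for the law of $A$.

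It remains to approximate $\mu_t$ by such distributions. Consider the components of $\{\sigma\notin\{a,b\}\}$ that meet $B_r^c$. Let $S_r$ consist of the sites of $B_r$ that are neither in nor adjacent to one of them. The event $\{S_r=S\}$ depends only on the spins outside $S$, and $\sigma$ is $\{a,b\}$-valued on $\partial S_r$. Since all components are finite, $S_r$ eventually contains any given ball $B_{r'}$. For a local function $f$, the DLR equations give
$$\mu_t\big(|\gamma_{S_r}f-\mu_tf|\,1_{S_r\supset B_{r'}}\big)\le\mu_t|\gamma_{B_{r'}}f-\mu_tf|.$$
The right side tends to zero as $r'\to\infty$, by extremality. Thus $\gamma_{S_r}f\to\mu_tf$ in probability, which proves (5.2). ∎

### 5.3. The Ising model: proof of Theorem 1

Let $a=-1$, $b=1$ and $\tau(x,y)=\mu^f(\sigma_x\sigma_y)$. Griffiths' inequalities give
$$\tau(x,z)\ge\tau(x,y)\tau(y,z),\qquad\tau(x,y)\ge(\tanh\beta)^{d(x,y)}.\tag{5.4}$$

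We also use the inequality of Ding, Song and Sun [DSS, Corollary 1.3]. It states that in a finite Ising ferromagnet with arbitrary external fields, the covariance of two spins is at most their correlation in zero field. By Griffiths' monotonicity, it follows that
$$\operatorname{Cov}(\sigma_x,\sigma_y)\le\tau(x,y)\tag{5.5}$$
on every finite subgraph of $G$ with arbitrary fields. Hence (5.5) also holds in every extremal state.

**Lemma 6.** *If $\nu$ is extremal and spin-flip invariant, then $\nu=\mu^f$.*

*Proof.* Sample $\sigma$ from $\nu$, and open each unbroken edge independently with probability $1-e^{-2\beta}$. Let $\varphi_\nu$ be the law of the set of open edges.

For finite $S$, let $F$ be the density of $\nu|_S$ with respect to the free Ising measure on $S$. It is even. It is also a limit of multiples of marginals of finite ferromagnets, namely those obtained from $\gamma_{B_r}(\cdot\mid\xi)$ by deleting the edges inside $S$. The FKG lattice condition is preserved by marginals and limits, so $F$ satisfies it.

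By the Edwards–Sokal coupling, the restriction of $\varphi_\nu$ to the edges in $S$ has density $\zeta\mapsto\langle F\rangle_\zeta$ with respect to the free random-cluster measure on $S$. Here $\langle\cdot\rangle_\zeta$ is the uniform average over the spin configurations that are constant on the clusters of $\zeta$.

Opening an edge $\{x,y\}$ between two clusters changes this density by $\langle F\sigma_x\sigma_y\rangle_\zeta$. This is nonnegative, by the FKG inequality and the evenness of $F$. So the density is increasing. Using FKG again and letting $S\uparrow V$, we see that $\varphi_\nu$ stochastically dominates $\varphi_{\mu^f}$.

On the other hand, (5.5) gives $\nu(\sigma_x\sigma_y)\le\tau(x,y)$. So no edge is more likely to be open under $\varphi_\nu$ than under $\varphi_{\mu^f}$, and the two measures must be equal.

A finite edge set $J$ is open with probability $(1-e^{-2\beta})^{|J|}$ times the probability that it is unbroken. Hence the set of broken edges has the same law under $\nu$ and $\mu^f$. Both states are flip invariant and $G$ is connected, so $\nu=\mu^f$. ∎

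**Proof of part 2.** If $\mu^f$ is extremal, Lemma 4 gives
$$E\,\tau(o,Z_{2n})\le\rho^{2n}.\tag{5.6}$$
By (5.4) this forces $\tanh\beta\le\rho$. Now assume that $\mu^f$ is not extremal.

For $s=\frac12$, the interaction (4.10) is invariant under the spin flip. Take a flip invariant fixed point from Lemma 5. Pass to subsequential limits, first $K\to\infty$ and then $R\to\infty$. The proofs of (4.11) and of the DLR property apply to any fixed points. We obtain a joint law for which $\mu_\omega\in\mathcal G_\beta$ is almost surely flip invariant. By (4.11),
$$(\omega\circ\theta,\ \sigma\circ g_{\theta0})\text{ has the law of }(\omega,\sigma),\qquad\theta\in\operatorname{Aut}(T).\tag{5.7}$$

Fix a finite set $A\subset V$ of odd size. Put
$$f_v(\sigma)=\prod_{x\in A}\sigma_{g_vx},\qquad Q_n(\sigma,\sigma')=\sum_vp_n(v)f_v(\sigma)f_v(\sigma').$$
The bound (4.4) applies as soon as $A\subset B_{R+1}$. It survives both limits, by (4.8) and the weak lower semicontinuity of the $L^2$ norm. Thus
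$$E\big[\mu_\omega^{\otimes2}(Q_n^2)\big]\le\alpha^n.\tag{5.8}$$

Write $w_\omega=w_{\mu_\omega}$, and define
$$J_v(\omega)=\iint1_{\nu=\nu'}\,\nu(f_v)\nu'(f_v)\,w_\omega(d\nu)w_\omega(d\nu')=\sum_\nu w_\omega(\{\nu\})^2\,\nu(f_v)^2.$$
By (5.7), $EJ_v$ does not depend on $v$. Therefore
$$EJ_0=E\sum_vp_n(v)J_v\le E\big[\mu_\omega^{\otimes2}|Q_n|\big]\le\alpha^{n/2}$$
for all $n$. So almost surely every atom $\nu$ of $w_\omega$ has $\nu(f_0)=0$.

Next, if $\nu$ and $\nu'$ are homogeneous, then $(\nu\otimes\nu')(Q_n)=\nu(f_0)\nu'(f_0)$. Jensen's inequality and (5.8) give
$$E\Big(\int1_{\nu\text{ homogeneous}}\,\nu(f_0)^2\,w_\omega(d\nu)\Big)^2\le\alpha^n$$
for all $n$. So the inner integral vanishes almost surely.

There are countably many sets $A$. Hence, for almost every $\omega$, all odd correlations vanish in every atom of $w_\omega$ and in $w_\omega$-almost every homogeneous state. Any such state is extremal and flip invariant. By Lemma 6 no such state exists, so $\mu=\mu_\omega$ has the required properties.

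**Proof of part 1.** A Borel subset of a Polish space that carries an atomless probability measure has the cardinality of the continuum. By part 2 we may therefore assume that $\mu^f$ is extremal.

Since $L$ is even, (5.6) gives $E\sum_v\tau(o,X_v)\le\sum_v\rho^{L|v|}<\infty$. By (5.4), it follows that almost surely
$$\sum_{y\in\Lambda_R}\tau(o,y)<\infty\quad\text{for all }R.\tag{5.9}$$

Let $m^*=\mu^+(\sigma_o)$, which is positive because $\mu^+\ne\mu^-$. Let $\mu$ be Gibbs in $\Lambda_R$ with $\sigma\equiv1$ on $\partial\Lambda_R$, and put $S=\Lambda_R\cap B_r$.

A boundary condition $\xi$ sampled from $\mu$ acts on $S$ as an external field. This field differs from that of the plus boundary condition only at sites at distance $r$ from $o$, and by at most $2\beta\Delta$ at each of them. Interpolate linearly between the two fields, and use (5.5). This gives
$$\gamma_S(\sigma_o\mid\xi)\ge\gamma_S(\sigma_o\mid+)-2\beta\Delta\sum_{y\in\Lambda_R,\ d(o,y)=r}\tau(o,y).$$
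The first term on the right is at least $m^*$, and the sum tends to zero by (5.9). So $\mu(\sigma_o)\ge m^*$.

The minus case is symmetric. Hence (5.1) holds with $t_0=(1-m^*)/2$ and $t_1=(1+m^*)/2$, and Proposition 3 completes the proof. ∎

## 6. Application to systems with local disorder

Consider a finite-spin ferromagnet of Section 2.2 with single-site term $\sum_x\Psi_x(\sigma_x)$. Assume that the functions $\Psi_x$ are i.i.d. with values in $[0,uh/2]^{\Omega_0}$. This includes the Ising and Potts models in weak bounded random fields.

**Theorem 3.** *For all sufficiently large $\beta$, and almost every realisation of $(\Psi_x)$, the set of extremal Gibbs states has the cardinality of the continuum.*

*Proof.* Lemma 2 and Corollary 1, for $I=\{a\}$ and $I=\{b\}$, use only the bound on the oscillation of the single-site terms. So (5.1) holds for every realisation, with $t_0,t_1$ as in Section 5.2.

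For fixed $R$, enlarge the environment by giving each slot an independent copy of $\Psi_o$ and an independent uniform label in $[0,1]$. In (4.10), replace $\Psi$ at the slot $(v,x)$ by the copy with the smallest label among the slots $(u,y)$ that have the same position and satisfy $u\in T(v,K)$.

The interaction is still bounded, covariant and of range $K$. It is continuous except where two labels coincide. That event is null under every law considered, so Lemma 5 remains valid by the continuous mapping theorem. In (4.6), the new variables at each vertex of $S$ form one more input with bounded effect. The rest of the proof of Proposition 1 is unchanged.

On $\mathcal E_{r,k}$ with $K\ge2k$, all slots at a position $z\in B_r$ use the same copy, namely the one with the smallest label among all slots at $z$. Call it $\Psi_z$. Different positions use disjoint sets of slots, so given $\omega$ these functions are i.i.d. with the prescribed law. Complete them by independent copies outside $\Lambda_{R+1}$.

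The proof of Proposition 2 now gives a joint law of $(\omega,(\Psi_x),\sigma)$ with the same conclusions, for the disordered Hamiltonian. Its first two components are independent, and their law does not depend on $R$ or $t$. The proof of Proposition 3 then applies with $(\omega,(\Psi_x))$ in place of $\omega$. ∎
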